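# THE TRANSITION TO CHAOS OF THE NONLINEAR SAWSHOE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The sawshoe is the trapped set of a particle scattered by a chain of attractive central potentials with sawtooth deflection function. Its transition to chaos is known for a piecewise linear approximation of the scattering map. We determine the transition for the scattering map itself, on the whole parameter set. Chaos sets in exactly when a symmetric homoclinic orbit of the bouncing cycle becomes trapped. We list all orbits trapped up to this point, locate the critical line, and find the growth law of the entropy beyond it. The transition is a cascade, and the critical language is context sensitive but not context free. The critical set is countable, whereas that of the linearized model is uncountable, however short the range of the potentials. The scenario persists for an open set of odd deflection functions.

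## 1. INTRODUCTION

We consider a particle in the plane which is scattered by identical central potentials of range $b_{\max}<1/2$, placed at unit distances along a line. Each potential deflects the particle by the angle $kb$, where $b$ is the impact parameter. The model is due to Troll and Smilansky [2], and a potential with this deflection function is constructed in [1, Theorem B.1]. The orbits which never leave the chain form a truncated horseshoe, called the sawshoe, which grows with $b_{\max}$.

The flight from one potential to the next introduces a sine into the scattering map. After replacing this sine by a piecewise linear function, Troll found that chaos is reached through a cascade of cycles accumulating at the line $k\,b_{\max}=\pi^2/(\pi-b_{\max})$. On this line the associated language is context sensitive but not context free [1, Theorems 3.2 and 4.3]. For integer $k$, the same linear problem appears in the multiplicative Markoff–Lagrange spectrum. Akiyama and Kaneko [3] described the discrete part of that spectrum by balanced words.

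Both analyses use an explicit series for the impact parameter in terms of the symbols. The sine destroys this series. Remark 2.1 of [1] argues that hyperbolicity survives for small $b_{\max}$, and states that the truncation scenario does not depend on the linearization.[^1] Hyperbolicity does not decide which orbits are trapped first, however. In the linear model uncountably many orbits reach the edge of the potentials simultaneously, and a small perturbation can break this tie.

In this paper we remove the linearization. We show that the sine breaks the tie in favour of a single orbit and its mirror image. The particle on this orbit bounces between two neighbouring potentials, passes once through the center of one of them, and then bounces between the next pair. The cascade and the Chomsky class found in [1] survive, but the critical line moves and the critical symbolic dynamics is different.

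Routes to chaos of one-dimensional maps with a hole were classified by Glendinning and Sidorov [4]. For typical horseshoes, Moreira [5] showed that the first trapped orbit is periodic. Neither result determines the transition of the present map. We borrow the coding by an integer forcing term from Percival and Vivaldi [6], and the recovery of an orbit from its code by contraction from Aubry and Abramovici [7]. Our entropy law is analogous to the law for the dimension of the Markov spectrum near 3 found in [8].

**1.1. Overview.** Section 2 rewrites the scattering map as a recurrence and introduces its symbolic dynamics. Section 3 states and proves the main result, theorem 3.1. Section 4 treats the complexity transition, the comparison with the linearized model, and other deflection functions. Appendix A contains a lemma on three-term recurrences, and appendix B proves persistence. No machine computation is used.

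[^1]: For the loss of symmetry in the nonlinear model, that remark refers to a further work, which we have not been able to consult.

## 2. The sawshoe as a nonlinear recurrence

**2.1. The model.** The scattering map is

$$T(x,b)=\bigl(x+\theta(b),\ b+G(x+\theta(b))\bigr),\qquad G(x)=-\operatorname{sgn}(\cos x)\sin x, \tag{1}$$

where $x\in S^1$ and $\theta(b)=kb$ for $|b|\le b_{\max}$. An orbit is *trapped* if all its impact parameters satisfy $|b|\le b_{\max}$. We write $t=b_{\max}$ and $\beta=kt-\pi$. The parameter set of [1] is

$$\mathcal P=\{(k,t):\ 0<t<1/2,\ \pi\le kt<2\pi\}. \tag{2}$$

It forces $k>2\pi$.

Let $(x_n,b_n)$ be a trapped orbit, lifted so that $x_{n+1}=x_n+kb_n$. Since $|G(x_n)|\le 2t<1$, we can write $x_n=y_n+\pi m_n$ with $|y_n|<\pi/2$ and $m_n\in\mathbb Z$. Then $G(x_n)=-\sin y_n$. Put

$$c_n=(-1)^nb_n,\qquad p_n=(-1)^ny_{n+1},\qquad a_n=(-1)^n(m_{n+1}-m_n).$$

The dynamics becomes

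$$kc_n=\pi a_n+p_n+p_{n-1},\qquad p_n=\arcsin(c_n+c_{n+1}). \tag{3}$$

Conversely, every solution of (3) with integers $a_n$ and $|c_n|\le t$ comes from a trapped orbit.

We call $a$ the *code* of the orbit, and denote the set of codes of trapped orbits by $\Sigma=\Sigma_{k,t}$. As in [1], $T$ acts on codes as the negative shift. The set $\Sigma$ is invariant under shifts, under $a\mapsto-a$, and under reflection of the index. We think of $p_n$ as sitting on the bond between the sites $n$ and $n+1$, and put $d_n=a_n+a_{n+1}$.

**2.2. A priori bounds.**

**Lemma 1.** *Let $(k,t)\in\mathcal P$ and $|c_n|\le t$. Suppose that (3) holds with $\arcsin$ replaced by an odd increasing function $\phi$ with $\phi(u)\le\arcsin u$ on $[0,1)$. Then $a_n\in\{-1,0,1\}$ and $|p_n|\le\beta$ for all $n$. If $a_n=1$ and $p,p'$ denote $p_{n-1},p_n$ in either order, then*

$$-\tfrac15(\beta-p)\le p'\le\beta-p . \tag{4}$$

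*Proof.* Let $a_n\ge1$. Since $|p|,|p'|<\pi/2$, we have $c_n>0$. Thus $w=t-c_n\in[0,1/2)$, and $p,p'\ge-\arcsin w\ge-\pi w/3$. Hence

$$kt=\pi a_n+p+p'+kw\ge\pi a_n,$$

so $a_n=1$ and $kw=\beta-p-p'\ge0$. As $k>2\pi$, we get $p'\ge-(\beta-p-p')/6$. This proves (4).

From (4) we obtain $p\le\beta$. Using (4) in both orders also gives $p'\ge-\beta/4$. So $|p_n|\le\beta$ on every bond next to a nonzero symbol.

Every other bond has $d_n=0$. On such a bond, $k(c_n+c_{n+1})=2p_n+p_{n-1}+p_{n+1}$ and $|c_n+c_{n+1}|\ge2|p_n|/\pi$. Therefore $|p_n|\le(2\pi/k)\sup_j|p_j|$. Since $2\pi/k<1$, the supremum is at most $\beta$. $\square$

From now on we write the symbols $\pm1$ as $+$ and $-$. A bar denotes periodic repetition.

**2.3. Symbolic dynamics.** Let $k\ge7.2$. Define $\lambda\ge5$ and $\varepsilon=1/\lambda\le1/5$ by

$$k=\lambda+2+\varepsilon=\lambda(1+\varepsilon)^2 .$$

All numerical estimates below are elementary inequalities for $0<\varepsilon\le1/5$.

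Put $p_*=3.5\varepsilon$. Let $S$ be the sine on $[-p_*,p_*]$, continued by its tangent lines, and let $F(p)=kS(p)-2p$. The function $F$ is odd, and it is concave on $[0,\infty)$. We have

$$F'(p)\ge\lambda+\varepsilon-kp^2/2,\qquad F(p)/p\ge\lambda+\varepsilon-kp^2/6,\qquad kp_*^2/2\le9\varepsilon .$$

Consequently

$$\begin{aligned}&3.4\le\lambda-8\varepsilon\le F'\le\lambda+\varepsilon&&\text{on }\mathbb R,\\&F(p)/p\ge\lambda-2\varepsilon,\quad|p|\le1.1\varepsilon|F(p)|&&\text{for }|p|\le p_*.\end{aligned} \tag{5}$$

For $a\in\{-1,0,1\}^{\mathbb Z}$ consider the equations

$$F(p_n)=\pi d_n+p_{n-1}+p_{n+1}. \tag{6}$$

Applying $F^{-1}$ turns them into a fixed point problem for a contraction of $\ell^\infty$. So they have a unique bounded solution $p(a)$. It inherits the symmetries of $a$, and $p_n(a)$ depends exponentially weakly on distant symbols. Define the *height* of $a$ by

$$h(a)=\sup_n|\pi a_n+p_n(a)+p_{n-1}(a)|-\pi .$$

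**Proposition 1.** *If $\beta<p_*$, then $\Sigma=\{a:\ h(a)\le\beta\}$. Each code in $\Sigma$ belongs to exactly two trapped points, $(x,b)$ and $(x+\pi,b)$.*

*Proof.* A trapped orbit has $|p_n|\le\beta<p_*$ by lemma 1. Adding (3) at the sites $n$ and $n+1$ gives (6). Thus $p=p(a)$, which determines $c$, and $h(a)\le\beta$.

Conversely, let $h(a)\le\beta$ and define $c_n$ by the first equation of (3). Then $|c_n|\le t$ and $S(p_n)=c_n+c_{n+1}$. Lemma 1 with $\phi=S^{-1}$ gives $|p_n|<p_*$, so (3) holds. $\square$

Let $\beta_*$ be the root of $F(\beta)=\pi+(\varepsilon-3.5\varepsilon^2)\beta$. Since

$$F(p_*)\ge3.22>\pi+(\varepsilon-3.5\varepsilon^2)p_*,$$

we have $\beta_*<p_*$. The condition $\beta<\beta_*$ is equivalent to

$$F(\beta)<\pi+(\varepsilon-3.5\varepsilon^2)\beta. \tag{7}$$

## 3. Transition to chaos

**3.1. The main result.** Besides the free passage $\overline0$ and the bouncing cycle $\overline{+-}$, the relevant codes are

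$$Z_n=\overline{0(+-)^n}\quad(n\ge1),\qquad Y=\overline{00+-},\qquad H=\cdots+-+-\,0\,+-+-\cdots .$$

For $k\ge7.2$, let $t_n$, $t_Y$ and $t_c$ be the values of $(\pi+h(a))/k$ for $a=Z_n$, $Y$ and $H$, respectively. Let $\tau=\pi/(\lambda+1)$. The critical line of the linearized model [1, eq. (21)] is $t=\tau$.

**Theorem 3.1.** *Let $(k,t)\in\mathcal P$. If $k<7.2$, only $\overline0$ and $\overline{+-}$ are trapped. If $k\ge7.2$, the following statements hold.*

(a) *We have $\pi/k<t_1<t_2<\dots<t_c$, and $t_c-t_n\asymp\lambda^{-2n}$.*

(b) *For $t\le t_c$, the set $\Sigma$ consists exactly of the shifts of*

- *$\overline0$ and $\overline{+-}$;*
- *$\pm Z_n$, for all $n$ with $t_n\le t$;*
- *$\pm Y$, if $t_Y\le t$;*
- *$\pm H$, if $t=t_c$.*

(c) *For $t>t_c$, the topological entropy is positive. If $t_c<1/2$, then as $t\downarrow t_c$,*

$$H_{\rm top}=\frac{\log N-\log\log N+o(1)}{N},\qquad N=\frac{|\log(t-t_c)|}{\log\lambda}.$$

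(d) *We have $t_c>\tau$, and $t_c=\tau+\dfrac{\pi^3}{6k^4}+O(k^{-5})$. Moreover, $t_c>1/2$ for $k\le7.52$ and $t_c<1/2$ for $k\ge7.53$.*

The cycle $Y$ has $p=(\beta_Y,0,-\beta_Y,0)$ periodically, where $F(\beta_Y)=\pi$ and $\beta_Y<\beta_*$. Hence $t_Y=(\pi+\beta_Y)/k$.

**3.2. The homoclinic orbit and the cascade.** Place the zero of $H$ at site $0$, and put $s_j=p_j(H)=-p_{-1-j}(H)$ for $j\ge0$. Then

$$F(s_0)+s_0=\pi+s_1,\qquad F(s_j)=s_{j-1}+s_{j+1}\quad(j\ge1). \tag{8}$$

Write $\beta_c=h(H)$.

**Lemma 2.** *We have $\tau\le s_0<p_*$ and*

$$\varepsilon\le s_j/s_{j-1}\le\varepsilon(1+0.4\varepsilon^2)\qquad(j\ge1).$$

*Furthermore, $\beta_c=s_0+s_1<\beta_*$ and $t_c=\sin s_0$.*

*Proof.* Lemma A.1 with $D_j=F(s_j)/s_j$ gives $s_j=r_js_{j-1}$ with $\varepsilon\le r_j\le1/3$. The first equation of (8) then gives $s_0\ge\pi/(\lambda+1)$ and $F(s_0)<\pi$. Hence $s_0<p_*$.

For $j\ge1$ we now have $s_j\le p_*/3$, so $D_j\ge\lambda+2\varepsilon/3$. Lemma A.1 therefore applies with $R=\varepsilon(1+0.4\varepsilon^2)$.

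Since the $s_j$ decrease, $\beta_c=s_0+s_1$. Since $c_0=0$, we have $t_c=c_1=\sin s_0$.

Put $r=r_1$. By concavity, $F(\beta_c)\le F(s_0)+F'(s_0)\,rs_0$. Together with (8) this yields

$$\pi+\varepsilon\beta_c-F(\beta_c)\ge s_0\bigl[(1+\varepsilon)(1-r/\varepsilon)+rk(1-\cos s_0)\bigr].$$

The first term in the bracket is at least $-0.48\varepsilon^2$. Because $\tau\le\pi/6$ and $\varepsilon k\tau^2=\pi^2\varepsilon^2$, the second is at least

$$\varepsilon k\,\frac{\tau^2}{2}\Bigl(1-\frac{\tau^2}{12}\Bigr)\ge4.82\varepsilon^2 .$$

Finally, $s_0\ge\beta_c/1.21$. The right hand side thus exceeds $3.5\varepsilon^2\beta_c$, so $\beta_c$ satisfies (7). $\square$

**Lemma 3.** *The heights $h(Z_n)$ are positive and strictly increasing, and $\beta_c-h(Z_n)\asymp\lambda^{-2n}$.*

*Proof.* Put $q_j=p_j(Z_n)$. By symmetry, $p_{-1}=-q_0$ and $q_{2n-j}=-q_j$. Thus $q$ solves (8) for $j<n$, with $q_n=0$. Lemma A.1 gives $q_0>q_1>\dots>q_n=0$. Hence $h(Z_n)=q_0+q_1>0$.

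Let $\hat q$ be either $s$ or the solution for $Z_{n+1}$, and put $z=\hat q-q$. Then $z_n=\hat q_n>0$. Also, $z$ solves a linear recurrence whose coefficients $D_j$ are mean values of $F'$. By lemma A.1,

$$z_1=r_1z_0+e,\qquad e=r_1\cdots r_{n-1}z_n>0,\qquad (D_0+1)z_0=z_1 .$$

For $n=1$, read $r_1=0$ and $e=z_1$. It follows that $z_0+z_1$ is a positive multiple of $e$, with a factor bounded above and below.

Both sequences decay geometrically, so $\sum_j(\lambda+\varepsilon-D_j)$ is bounded independently of $n$. For $\hat q=s$, lemma A.1(ii) gives $r_1\cdots r_{n-1}\asymp\lambda^{-n}$ and $s_n\asymp\lambda^{-n}$. $\square$

**3.3. Forbidden segments.** A *block* is a maximal run of nonzero symbols. We call a code *simple* if its zeros are isolated, its blocks have length at least 2, and successive nonzero symbols have opposite signs, also across a zero.

**Lemma 4.** *Let $\beta<\beta_*$. Then every $a\in\Sigma$ is $\overline0$, a shift of $\pm Y$, or simple. Moreover,*

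$$d_n=\pm1\quad\Longrightarrow\quad\pm p_n>(1-1.7\varepsilon)\beta\ge0.66\beta. \tag{9}$$

*Proof.* Let $d_n=1$. By (6) and lemma 1,

$$F(p_n)\ge\pi-\beta-\tfrac15(\beta-p_n). \tag{10}$$

With (5) and (7) this gives

$$(\lambda-8\varepsilon-0.2)(\beta-p_n)<(1+\varepsilon-3.5\varepsilon^2)\beta\le1.072\beta .$$

Since $\lambda-8\varepsilon-0.2\ge0.64\lambda$, we obtain (9).

We now exclude segments. Each exclusion also holds for the reflected and the negated segment.

(i) *The segment $++$.* Its bond would have $F(p_n)\ge2\pi-2\beta>\pi+\varepsilon\beta>F(\beta)$.

(ii) *The segment $0+0$.* By (9), its two bonds would have sum greater than $\beta$, contrary to (4).

(iii) *The segment $+0+$, at sites $-2,-1,0$.* We would have

$$F(p_{-1})=\pi+p_{-2}+p_0\ge\pi+0.66\beta-\beta/4>F(\beta).$$

Thus a code without $00$ is simple.

Suppose now that $a_{-2}a_{-1}a_0=00+$. By (i) and (ii), $a_1=-1$. Put $A=p_{-1}$ and $w=\beta-A\ge0$. Then

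$$F(A)=\pi+p_{-2}+p_0,\qquad F(p_{-2})=A+p_{-3},\qquad-w/5\le p_0\le w. \tag{11}$$

(iv) *We claim that $a_{-3}=-1$.* Otherwise $F(p_{-3})\ge p_{-2}-\beta$, so $p_{-3}\ge-1.1\varepsilon(\beta-p_{-2})$. Hence

$$F(p_{-2})-1.1\varepsilon p_{-2}\ge A-1.1\varepsilon\beta>0,$$

and therefore $p_{-2}\ge\varepsilon(A-1.1\varepsilon\beta)$. Now (11) gives

$$F(\beta)\ge F(A)+3.4w\ge\pi+(\varepsilon-1.1\varepsilon^2)\beta+(3.2-\varepsilon)w .$$

This contradicts (7).

(v) *We claim that $a_2=a_3=0$.* Otherwise, by (i) and (iii), either $a_2=1$, or $a_2=0$ and $a_3=1$.

First we bound $p_0$ from above. From $F(p_{-2})\ge-w$ we get $p_{-2}\ge-1.1\varepsilon w$. Then (5), (7) and (11) give

$$(\lambda-9.1\varepsilon)w+p_0<\varepsilon(1-3.5\varepsilon)\beta .$$

Inserting $p_0\ge-w/5$ shows that $w<\varepsilon^2\beta$. Inserting $w\ge p_0$ shows that

$$p_0<\frac{1-3.5\varepsilon}{1+\varepsilon-9.1\varepsilon^2}\,\varepsilon^2\beta\le(1-2.6\varepsilon)\varepsilon^2\beta. \tag{12}$$

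Next we bound $p_0$ from below. By (6),

$$F(p_0)=A+p_1,\qquad F(A)+F(p_1)=\pi a_2+p_2+p_{-2}+2p_0 .$$

In both cases $\pi a_2+p_2\ge(1-1.7\varepsilon)\beta$. For $a_2=1$ this follows from $p_2\ge-\beta$, and for $a_2=0$ it is (9). Also $p_{-2}\ge-1.1\varepsilon^3\beta$ and $2p_0\ge-0.4\varepsilon^2\beta$.

Hence $F(A)+F(p_1)>0$, so $A+p_1>0$ and $p_0>0$. Using $F'\le\lambda+\varepsilon$ twice, we find

$$(\lambda+\varepsilon)^2p_0\ge(1-1.7\varepsilon-1.1\varepsilon^3)\beta+2p_0 .$$

Since $(\lambda+\varepsilon)^2-2=\lambda^2(1+\varepsilon^4)$, this gives $p_0\ge(1-1.8\varepsilon)\varepsilon^2\beta$. That contradicts (12).

So every occurrence of $00+$ extends to $-00+-00$. Applying this rule and its symmetric images repeatedly, in both directions, shows that a nonzero code containing $00$ is a shift of $\pm Y$. $\square$

**3.4. Neighbouring blocks.** Consider a simple code with $a_{-1}a_0a_1=-0+$. Let $m,m'\in\{2,3,\dots,\infty\}$ be the lengths of the blocks to the right and to the left of the zero. Put

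$$q_j=p_j,\qquad q'_j=-p_{-1-j},\qquad z_j=q_j-s_j,\qquad z'_j=q'_j-s_j .$$

Primes will always refer to the left side. Subtracting (8) from (6) gives

$$D_0z_0+z'_0=z_1,\qquad D_jz_j=z_{j-1}+z_{j+1}\quad(1\le j<m),$$

where $D_j$ is the mean of $F'$ between $q_j$ and $s_j$. By lemma A.1,

$$z_1=r_1z_0+e,\qquad e=r_1\cdots r_{m-1}z_m,$$

with $e=0$ if $m=\infty$.

Put $M=D_0-r_1>3$. Then $Mz_0+z_0'=e$ and $M'z_0'+z_0=e'$. Solving these two equations gives the exact identities

$$q_0+q_1-\beta_c=K(\rho e-e'),\qquad q'_0+q'_1-\beta_c=K'(\rho'e'-e), \tag{13}$$

where

$$K=\frac{1+r_1}{MM'-1},\qquad\rho=M'+\frac{MM'-1}{1+r_1}>3,$$

and $K',\rho'$ are defined symmetrically. For fixed $k$, all four numbers are bounded above and bounded away from zero.

For long blocks, $\rho$ tends to $\lambda^2$ in the linearized model. This is the tie which lets neighbouring blocks differ in length by 2. The sine lowers $\rho$, and the next lemma shows that this decides the matter.

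**Lemma 5.** *There is $C_0=C_0(k)>0$ with the following property. Let $\beta<\beta_*$, and let a simple code in $\Sigma$ have neighbouring blocks of lengths $m\le m'$, with $m<\infty$. Then either $m=m'$ and $m$ is even, or*

$$\beta-\beta_c\ge C_0\lambda^{-m}.$$

*Proof.* By symmetry we may assume that the shorter block is on the right. By (4), both expressions in (13) are at most $\beta-\beta_c$.

*Step 1: the bonds next to zeros.* Let $\underline A$ and $\overline A$ be the infimum and the supremum of $|p_n|$ over the bonds with $d_n\ne0$. From (10),

$$\underline A\ge\varepsilon(\pi-4.2\varepsilon)\ge y:=\frac{2.7\varepsilon}{1+\varepsilon}\ge2.25\varepsilon .$$

At every zero we have $F(q_0)+q'_0=\pi+q_1$, and likewise on the left. With (4) this gives

$$F(\overline A)+\overline A+\underline A\le\pi+\beta,\qquad F(\underline A)+\overline A+\tfrac15(\beta-\underline A)\ge\pi .$$

Hence $F(\overline A)-F(\underline A)\le1.2(\beta-\underline A)$. By (5) and (9), $\overline A-\underline A\le3\varepsilon^2\beta$, and so

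$$\overline A\le(1+4.6\varepsilon^2)\,\underline A. \tag{14}$$

The number $q_m$ has sign $(-1)^{m-1}$ and modulus at least $\underline A$, while $s_m<0.2\varepsilon$. By lemma A.1(ii), $e$ therefore has sign $(-1)^{m-1}$, and $|e|\ge\text{const}\cdot\lambda^{-m}$. The same holds for $e'$ if $m'$ is finite.

*Step 2: a bound for $\rho'$.* We have $q_0,s_0\ge y$ and $y\le0.45$. Thus

$$D_0\le\lambda+\varepsilon-k(1-\cos y)\le\lambda+\varepsilon-3.58\varepsilon .$$

Since $r_1\ge\varepsilon/(1+\varepsilon^2)$, we get $M\le\lambda(1-3.5\varepsilon^2)$ and $1/(1+r_1)\le1-\varepsilon+\varepsilon^2$. The same bounds hold on the left. Therefore

$$\begin{aligned}\varepsilon^2\rho'&\le\varepsilon(1-3.5\varepsilon^2)+\bigl((1-3.5\varepsilon^2)^2-\varepsilon^2\bigr)(1-\varepsilon+\varepsilon^2)\\&\le1-7\varepsilon^2+4.5\varepsilon^3+4.25\varepsilon^4\le1-5.9\varepsilon^2.\end{aligned} \tag{15}$$

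*Step 3: the three cases.* If $m$ is odd, then $e>0$ and

$$\rho'(\rho e-e')+(\rho'e'-e)=(\rho\rho'-1)e\ge(\rho'+1)e .$$

So one of the two brackets is at least $e$, and (13) proves the claim.

If $m$ is even and $m'$ is odd or infinite, then $e<0\le e'$. So $\rho'e'-e\ge|e|$, and (13) again proves the claim.

It remains to treat even lengths with $m'\ge m+2$. Here $e,e'<0$. With $U_m$ as in lemma A.1,

$$|e|\ge\underline A/U_m .$$

To bound $e'$, apply lemma A.1(iii) to $q'$, with coefficients $F(q'_j)/q'_j\ge\lambda-2\varepsilon$ and $R=1.15\varepsilon$. The end values of $q'$ have opposite signs. With lemma 2 we obtain

$$|q'_j|,\ s_j\le p_*(1.15\varepsilon)^{\min(j,m'-j)} .$$

Hence $\eta_j=\lambda+\varepsilon-D'_j\le9\varepsilon(1.15\varepsilon)^{2\min(j,m'-j)}$ for $1\le j<m'$. This gives

$$\sum_j\eta_j\le25.2\varepsilon^3,\qquad D'_j\ge\lambda+\varepsilon/2 .$$

So lemma A.1(ii) applies with $R=1.03\varepsilon$, and its exponent is at most $27.1\varepsilon^4$. Moreover,

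$$|z'_{m'}|\le\overline A+p_*(1.15\varepsilon)^4\le(1+2.8\varepsilon^4)\overline A .$$

Altogether, $|e'|\le(1+31\varepsilon^4)\overline A/U_{m'}$. Since $U_{m'}\ge\lambda^2U_m$, the bounds (14) and (15) give

$$\frac{\rho'|e'|}{|e|}\le(1-5.9\varepsilon^2)(1+4.6\varepsilon^2)(1+31\varepsilon^4)\le1-\varepsilon^2 .$$

Thus $\rho'e'-e\ge\varepsilon^2|e|$, and (13) completes the proof. $\square$

**3.5. Proof of theorem 3.1.** Let $k<7.2$, so that $\beta<0.46$. On a bond with $d_n\ne0$, lemma 1 and its proof would give

$$2.5<\pi-\tfrac54\beta\le|k\sin p_n-2p_n|\le(k-2)\beta<2.4 .$$

So $d\equiv0$, and the code is $\overline0$ or $\overline{+-}$. The last inequality in the proof of lemma 1 then gives $p\equiv0$. Both orbits are trapped, since $kt\ge\pi$.

Now let $k\ge7.2$. Part (a) is lemma 3.

(b) Here $\beta\le\beta_c<\beta_*$. By lemma 4 we need only consider simple codes. By lemma 5, a finite block has even length, and both its neighbours have the same length. A simple code with a finite block is therefore a shift of some $\pm Z_n$. A simple code without finite blocks is a shift of $\overline{+-}$ or of $\pm H$. Proposition 1 says when each of these codes is trapped.

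(c) Let $X_L$ be the set of simple codes all of whose blocks have length at least $L$.

As $L\to\infty$, the solutions $p(a)$ with $a\in X_L$ become uniformly close to $\pm p(H)$ near the zeros, and to $0$ far from them. At a site inside a block, other than its two ends, we therefore have

$$|p_n+p_{n-1}|\le s_1+s_2+o(1)<\beta_c .$$

At a zero, $|p_n+p_{n-1}|=o(1)$. At the ends of the blocks we use (13). By lemma A.1(iii) the sums $\sum_j\eta_j$ are bounded, so $e,e'=O(\lambda^{-L})$. Hence $h\le\beta_c+O(\lambda^{-L})$ on $X_L$.

Let $t-t_c>0$ be small. The last estimate shows that $X_{N+C}\subset\Sigma$ for a constant $C$. Conversely, enlarge $C$ if necessary. By lemma 5, a simple code in $\Sigma$ with a block shorter than $N-C$ is a shift of some $\pm Z_n$. Thus

$$X_{N+C}\subset\Sigma\subset X_{N-C}\cup\{\text{finitely many cycles}\}.$$

A code in $X_L$ is determined, up to sign, by the positions of its zeros. So the entropy $H_L$ of $X_L$ is the positive root of $\sum_{j>L}e^{-jH_L}=1$. This equation gives $(L+1)H_L=-\log H_L+O(H_L)$, whence

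$$H_L=\frac{\log L-\log\log L+o(1)}{L}.$$

The asymptotic formula follows. Positivity for all larger $t$ follows because the trapped set increases with $t$.

(d) With $r=s_1/s_0$, equation (8) reads

$$kt_c=\pi+(1+r)\arcsin t_c,\qquad\varepsilon\le r\le\varepsilon(1+0.4\varepsilon^2). \tag{16}$$

Hence

$$t_c=\tau+\varepsilon(\arcsin t_c-t_c)+\frac{(r-\varepsilon)s_0}{\lambda+1}.$$

This gives $t_c>\tau$ and the stated expansion.

The function $k\sin s-(1+r)s$ increases on $[0,0.7]$. So by (16), $t_c-1/2$ has the sign of $2\pi+(1+r)\pi/3-k$. For $k\ge7.53$ we have $r<0.19$, and the sign is negative. For $k\le7.52$ we have $r>0.1875$, and the sign is positive. $\square$

## 4. Complexity and persistence

**4.1. The complexity transition.** As in [1], the *central language* of $\Sigma$ consists of the segments of its sequences. The *cyclic language* consists of the words $w$ with $\overline w\in\Sigma$.

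**Corollary 1.** *Let $k\ge7.53$. The sawshoe becomes chaotic at $t_c$ through a cascade transition in the sense of [1, section 3.2]. Both languages are regular for $t<t_c$. At $t=t_c$ they are context sensitive but not context free.*

*Proof.* For $t<t_c$ there are finitely many cycles and no other orbits. Hence the languages are regular. The bifurcation values below $t_c$ accumulate only at $t_c$. At $t_c$ the cycles are dense and $H$ is not isolated, so the dynamics is unstable.

Membership in either critical language can be checked with a fixed number of counters for the block lengths. Both languages are therefore context sensitive.

Put $W={+-}$. Intersect the central language with the regular set $0W^+0W^+0W^+0$. The result is $\{0W^n0W^n0W^n0:\ n\ge1\}$, which is not context free. For the cyclic language, omit the last zero. $\square$

**4.2. Comparison with the linearized model.**

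**Corollary 2.** *For no $k\ge7.53$ is the critical subshift of the sawshoe conjugate to the critical subshift of a linearized sawshoe.*

*Proof.* The former is countable by theorem 3.1. That the latter is uncountable is implicit in [1, 3]; we give the short argument.

In the linearized model, $p_n=c_n+c_{n+1}$, so

$$c_n=\frac{\tau}{1-\varepsilon}\sum_j\varepsilon^{|j|}a_{n+j}.$$

Let $v\in\{0,1\}^{\mathbb Z}$ be balanced, meaning that the sums of $v$ over any two windows of equal length differ by at most 1. Put $a_n=v_n-v_{n-1}$. Two summations by parts give

$$c_n=\tau(1-\varepsilon)\sum_{J\ge0}\varepsilon^J\sum_{j=0}^J(v_{n+j}-v_{n-1-j}).$$

Hence $|c_n|\le\tau$ for all $n$. The codings of all circle rotations are balanced, so uncountably many codes are trapped at $t=\tau$. $\square$

*Remark* 4.1. The statement of [1, Remark 2.1] is thus correct for the type of the transition and for its Chomsky class. It fails for the symbolic dynamics, even as $k\to\infty$ and $t_c\to0$. Of the cycles generated by inflation in [1, Proposition 3], only $\pm Y$ and the $\pm Z_n$ can precede chaos, besides the two seeds $\overline0$ and $\overline{+-}$. For example, $\overline{000+-}$ is trapped below the critical line in the linearized model, but only in the chaotic regime of the sawshoe.

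**4.3. Other deflection functions.** In the linearized model the transition rests on an exact tie. The transition found here rests on strict inequalities, and it is stable.

**Theorem 4.1.** *Fix $k\ge7.53$. There is a neighbourhood $\mathcal U$ of $b\mapsto kb$, in the space of odd $C^2$ functions on $[-1/2,1/2]$, with the following property. For every $\theta\in\mathcal U$, parts (a)–(c) of theorem 3.1 and corollary 1 hold for the map (1), for $t_0\le t<1/2$. Here $t_0=\theta^{-1}(\pi)$ replaces $\pi/k$, the number $\lambda$ is defined by $\lambda+2+1/\lambda=\theta'(t_0)$, and $t_n,t_Y,t_c$ depend on $\theta$.*

The proof is given in appendix B.

## Appendix A. Three-term recurrences

**Lemma A.1.** *Let $2\le m\le\infty$. Let $z$ be a bounded solution of*

$$D_jz_j=z_{j-1}+z_{j+1}\qquad(1\le j<m),$$

*where $D_j=\lambda+\varepsilon-\eta_j\in[3.4,\lambda+\varepsilon]$. Choose $R\in(0,1)$ with $R+1/R\le D_j$ for all $j$; the value $R=1/3$ is always allowed. Define $r_m=0$ and $r_j=1/(D_j-r_{j+1})$, read as a continued fraction if $m=\infty$.*

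(i) *We have $1/(\lambda+\varepsilon)\le r_j\le R$ and*

$$z_j=r_jz_{j-1}+r_j\cdots r_{m-1}z_m .$$

*If $m=\infty$, the last term is absent and $r_j\ge\varepsilon$.*

(ii) *For finite $m$, put $U_m=(\lambda^m-\lambda^{-m})/(\lambda-\varepsilon)$. Then*

$$1\le U_m\,r_1\cdots r_{m-1}\le\exp\Bigl(\frac{R}{1-R\varepsilon}\sum_j\eta_j\Bigr).$$

*For $m=\infty$, the same bounds hold for $\lambda^nr_1\cdots r_n$, for every $n$.*

(iii) *We have $|z_j|\le R^j|z_0|+R^{m-j}|z_m|$. If $z_0z_m\le0$, the sum may be replaced by the maximum.*

*Proof.* Part (i) follows by downward induction on $j$. The case $m=\infty$ is obtained by passing to the limit.

For (ii), let $r_j^0$ be the values for $\eta\equiv0$. Then $r_j^0\le\min(r_j,\varepsilon)$ and $r^0_1\cdots r^0_{m-1}=1/U_m$. For $m=\infty$ we have $r_j^0=\varepsilon$. The numbers $\omega_j=r_j/r_j^0-1\ge0$, with $\omega_m=0$, satisfy

$$\omega_j=r_j(\eta_j+r^0_{j+1}\omega_{j+1})\le R(\eta_j+\varepsilon\omega_{j+1}).$$

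Summing over $j$ and using $1+\omega_j\le e^{\omega_j}$ proves (ii).

For (iii), split $z$ into the solutions with end values $(z_0,0)$ and $(0,z_m)$. Apply (i) to the first and its mirror image to the second. The two solutions keep the signs of $z_0$ and $z_m$, respectively. $\square$

## Appendix B. Proof of theorem 4.1

**B.1. The recurrence.** Extend $\theta$ to $\mathbb R$ by its tangent lines, and let $\psi=\theta^{-1}$. Since $\theta$ is odd, (3) holds with $\theta(c_n)$ in place of $kc_n$. Equation (6) becomes

$$S(p_n)=\psi(\pi a_n+p_n+p_{n-1})+\psi(\pi a_{n+1}+p_{n+1}+p_n). \tag{17}$$

This is a Lipschitz-small perturbation of the contraction in section 2.3. It has a unique bounded solution, uniformly close to $p(a)$, with the same symmetries and the same weak dependence on distant symbols.

Define heights as before, and put $\beta=\theta(t)-\pi$. Define $t_n,t_Y,t_c$ as $\psi(\pi+h)$ for the corresponding codes. Let $t_c^0$ be the critical value of the sawshoe. Then $t_c\to t_c^0$ as $\theta$ tends to $b\mapsto kb$.

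**B.2. Reduction to long blocks.** Fix $L$. If $\mathcal U$ and $\delta>0$ are small, every orbit trapped at $t\le t_c^0+\delta$ has two properties:

- $|p_n|<p_*$ for all $n$;
- every segment of length $3L+4$ of its code occurs in the critical subshift of the sawshoe.

Indeed, otherwise we could shift the offending places to the origin and take a pointwise limit of the sequences $c$. The limit would be a sawshoe orbit trapped at $t_c^0$ which violates one of the two properties.

By theorem 3.1(b), the code is therefore $\overline0$, a shift of $\pm Y$ or $\pm Z_n$, or an element of $X_L$. For all these codes the solution of (17) satisfies $|p_n|<p_*$, provided $L$ is large and $\mathcal U$ is small. So each of them is trapped exactly when its height is at most $\beta$.

**B.3. Long blocks.** On a bond where two codes agree at both sites, the difference of their solutions satisfies

$$D_jz_j=g_jz_{j-1}+g_{j+1}z_{j+1}.$$

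Here $g_j$ is a mean value of $k\psi'$ and is close to 1. The number $D_j+g_j+g_{j+1}$ is a mean value of $kS'$.

The elimination in lemma A.1(i) now has $r_j=g_j/(D_j-g_{j+1}r_{j+1})\in(0,1/3]$, and its last term acquires the factor $g_m/g_j$. Part (iii) remains valid with $R=1/3$.

The bouncing cycle has $p\equiv0$, with constant coefficients satisfying $D/g=\lambda+1/\lambda$. Compare a block with this cycle, and recall that $\psi'$ and $S'$ are Lipschitz. The coefficients in the block differ from these constants by $O(3^{-\min(j,m-j)})$. The recursion for $r_j$ is a contraction, so

$$\lambda r_j-1=O\bigl(2^{-\min(j,m-j)}\bigr).$$

In particular, $r_1\cdots r_{m-1}\asymp\lambda^{-m}$. With this estimate, the proof of lemma 3 applies unchanged. Solving the two equations at a zero again gives (13), where $K,K',\rho,\rho'$ are now continuous functions of the coefficients near that zero.

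Let $m,m'\to\infty$. At any fixed distance from either end of a block, the coefficients converge. Their limits do not depend on the parity of the length, because $\psi'$ and $S'$ are even. Also $z_m=(-1)^{m-1}(s_0+o(1))$. By dominated convergence, uniformly in $\theta\in\mathcal U$,

$$e=(-1)^{m-1}(E_\theta+o(1))\lambda^{-m},\qquad e'=(-1)^{m'-1}(E_\theta+o(1))\lambda^{-m'},\qquad\rho,\rho'\to\rho_\theta ,$$

where $E_\theta>0$. The numbers $E_\theta$ and $\rho_\theta$ depend continuously on $\theta$.

For the sawtooth, $\rho_\theta>3$, and the computation (15) gives $\rho_\theta/\lambda^2\le1-5.9\varepsilon^2$. Choose $\mathcal U$ so that $\rho_\theta>3$ and $\rho_\theta/\lambda^2$ stays bounded away from 1 from below. Next choose $L$ so large that the three cases in step 3 of lemma 5 hold for $m\ge L$. Finally, shrink $\mathcal U$ and $\delta$ as required in B.2, and so that $t_c<t_c^0+\delta<1/2$.

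Then the conclusions of lemmas 3–5 needed for $t\le t_c^0+\delta$ all hold. The proofs of theorem 3.1(a)–(c) and corollary 1 now apply. $\square$
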